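\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ds}{{\cal D}_{\rm s}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}{\operatorname{av}}
\begin{document}

\begin{center}
{\LARGE\sc The Spectral Dimension of Fluctuating\\[3mm] Spacetimes at a Gravitational Fixed Point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The spectral dimension $\Ds$ of asymptotically safe gravity has been computed by replacing the quantum metric with a scale dependent mean metric, which gives $\Ds=d/2$. We evaluate the averaged return probability without this replacement. In the four-dimensional theory of the conformal factor, with a $1/p^4$ propagator and a proper length cutoff, we prove two-sided bounds at every coupling $Q^2\ge 8$. They imply $2\le\Ds<4$. Near $Q^2=8$ they coincide and determine $\Ds$ exactly. The value 2 is attained only at $Q^2=8$, and it is attained at the corresponding critical coupling in every $d\ge3$. We also derive a gauge independent first order formula which includes the gravitons. At the large $N$ fixed point in three dimensions it gives $3-192/(\pi^2N)$ rather than $3/2$. Thus the existence of a fixed point does not by itself determine the spectral dimension.
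\end{abstract}

\section{Introduction}

Lauscher and Reuter \cite{LR} argued that the spacetimes of Quantum Einstein Gravity (QEG) \cite{R} have spectral dimension 2 at short distances, in agreement with simulations of causal dynamical triangulations \cite{AJL}. This dimension is defined by the average return probability of a diffusing scalar particle,
\begin{equation}\label{P}
P(T)=\big\langle V^{-1}\Tr e^{T\Delta}\big\rangle\sim T^{-\Ds/2}.
\end{equation}
Here $\Delta$ and $V$ are the Laplacian and the volume of the fluctuating metric.

Their argument has two steps. At a fixed point the effective average action depends on the cutoff $k$ and the metric only through $k^2g_{\mu\nu}$, so its stationary points scale as $\langle g_{\mu\nu}\rangle_k\propto k^{-2}$. Each mode is then taken to diffuse in the metric $\langle g_{\mu\nu}\rangle_k$ belonging to its own momentum. The result is $\Ds=d/2$ in $d$ classical dimensions. It was later extended to the crossover regimes \cite{RS}, to $R^2$ truncations \cite{ReS}, and to diffusion equations with positive kernels \cite{CES}.

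The first step needs no truncation. The second, which these extensions retain, replaces the average of a nonlinear functional by its value on a mean metric. In two dimensions, where the average can be done, one finds $\Ds=2$ and not $d/2=1$ \cite{2d}. Fluctuations have been included in the scaling of geometric composite operators \cite{comp}, but those calculations do not give $P(T)$.

For $d>2$ the average is difficult even if only the conformal factor fluctuates, because the Laplacian does not transform homogeneously under Weyl rescalings. For this reason Antoniadis, Mazur and Mottola used a fourth order operator in their study of the Hausdorff dimension \cite{AMM}. Bertacco and Gwynne \cite{BG} found the spectral dimension of a random time change of Euclidean Brownian motion, for which the conductivity does not fluctuate. Armstrong, Bou-Rabee and Kuusi \cite{ABK} constructed the scaling limit of diffusion in a log-correlated potential at weak disorder. There the conductivity equals the volume density, which is not the case for $\Delta$.

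The purpose of this paper is to evaluate (\ref{P}) for the Laplacian itself. Our main result concerns the fixed point of the conformal factor \cite{AM}, whose propagator has the $1/p^4$ form that \cite{LR} associates with asymptotic safety. For all values $Q^2\ge8$ of its coupling we prove bounds which imply $2\le\Ds<4$. For $Q^2$ between 8 and approximately $8.18$ they give
\begin{equation}\label{exact}
\Ds=2\,\frac{1+\sqrt{1-8/Q^2}}{1-\sqrt{1-8/Q^2}}\,.
\end{equation}
The proof uses neither a mean metric nor an expansion in the coupling. We then include all components of the metric perturbatively, and exhibit a fixed point which satisfies the hypothesis of \cite{LR} but has $\Ds\neq d/2$. We do not determine $\Ds$ at the non-Gaussian fixed point of pure four-dimensional QEG.

Section 2 defines the ensemble of spacetimes, Section 3 contains the proof of the bounds, and Section 4 treats the gravitons.

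\section{Spacetimes with a minimal proper length}

We consider metrics $e^{2\sigma}\delta_{\mu\nu}$ on the unit cube in $d\ge3$ dimensions. For $d=4$ the fixed point action is $(Q^2/16\pi^2)\int(\partial^2\sigma)^2$ \cite{AM,AMM}, so $\sigma$ is Gaussian with covariance $-b\ln|x-y|$, where $b=1/Q^2$. We use the same covariance in every $d$ and assume
\[
0<b\le 1/(2d),
\]
which for $d=4$ means $Q^2\ge8$. The endpoint is the analogue of the $c=1$ barrier \cite{AMM}.

To separate scales, fix a smooth, radial, nonnegative, positive definite function $\kappa$, supported in the unit ball, with $\kappa(0)=1$. Let $\sigma_t$ be the centered Gaussian field with
\begin{equation}\label{cov}
\langle\sigma_t(x)\sigma_{t'}(y)\rangle=b\int_0^{\min(t,t')}\kappa\big(e^u(x-y)\big)\,du .
\end{equation}
It contains the momenta between 1 and $e^t$. At fixed $x$ it is a Brownian motion in $t$ with variance $bt$. The increments $\sigma_{t_0+t}-\sigma_{t_0}$ are independent of the coarser scales, are independent at distances of at least $e^{-t_0}$, and form a rescaled copy of $\sigma_t$.

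A covariant cutoff must refer to a proper length $\ell$. With $\Lambda=\ln(1/\ell)$, the quantity
\[
X_t(x)=\Lambda-t+\sigma_t(x)
\]
is the logarithm of the proper size, in units of $\ell$, of a coordinate cube of side $e^{-t}$. A dyadic cube $c$ of level $n$ has side $|c|=e^{-t_n}$, where $t_n=n\ln2$. Its \emph{height} $H(c)=\av_c X_{t_n}$ is the Lebesgue average of $X_{t_n}$ over $c$. Starting from the unit cube, we split each cube of positive height into its $2^d$ children, and continue with these. The cubes at which this process stops are the \emph{cells}. This is a $d$-dimensional version of the subdivisions of \cite{DS}.

Let $r(x)$ be the side of the cell containing $x$. In units of $\ell$ the regularized metric is $r^{-2}\delta_{\mu\nu}$. Every cell is then a unit cube, and $V$ is the number of cells. The Laplacian, with reflecting boundary conditions, is defined by the volume element and energy of this metric,
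\begin{equation}
d\mu=r^{-d}\,d^dx,\qquad {\cal E}(u)=\int r^{2-d}|\nabla u|^2\,d^dx .
\end{equation}
Cutting along the cell faces only lowers the eigenvalues. Hence $\Tr e^{T\Delta}\le CV$ for $T\ge1/2$. Throughout, $C$ denotes constants independent of $\Lambda$.

All exponents derive from the Gaussian identity
\begin{equation}\label{mom}
\langle e^{\theta X_t(x)}\rangle=e^{\theta\Lambda-\chi(\theta)t},\qquad \chi(\theta)=\theta-\tfrac12b\theta^2 .
\end{equation}
We need the roots $\alpha\le\alpha'$ of $\chi=d$, the smaller root $\beta_+$ of $\chi=d-2$, and the negative root $-\beta_-$ of $\chi=2-d$:
\begin{equation}
\alpha,\alpha'=\frac{1\mp\sqrt{1-2bd}}{b},\qquad
\beta_\pm=\pm\frac{1-\sqrt{1\mp2b(d-2)}}{b}.
\end{equation}
They obey $0<\beta_-<\beta_+<\alpha$ and $\alpha\alpha'=2d/b$. For $d=4$, $\alpha$ and $\beta_+$ are the known dressing exponents of the cosmological and Einstein terms \cite{AMM}.

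Three preliminary estimates will be used. We call an event \emph{overwhelming} if, for every $A$, it fails with probability at most $e^{-A\Lambda}$ once $\Lambda$ is large.

\emph{Oscillations.} For $c$ of level $n$, let $\osc(c)$ be the oscillation of $X_{t_n}$ over $c$. After rescaling $c$ to unit size, the derivatives of this field have variances bounded uniformly in $n$. The Dudley and Borell inequalities \cite{AT} therefore give
\begin{equation}\label{osc}
\Prob(\osc(c)>u)\le Ce^{-u^2/C}.
\end{equation}

\emph{Depth.} Let $J$ be the largest level reached by the subdivision. Then
\begin{equation}\label{depth}
\Prob(J>n)\le Ce^{\alpha\Lambda-n^{1/3}/C}.
\end{equation}
In particular $J$ is almost surely finite, and $J\le\Lambda^6$ is overwhelming.

To see this, note that by Jensen's inequality and (\ref{mom}) the sum of $\langle e^{\alpha H(c)}\rangle$ over the cubes of any one level is at most $e^{\alpha\Lambda}$. So the probability that some cube of level $\le n$ has height above $n^{1/3}$ is at most $(n+1)e^{\alpha(\Lambda-n^{1/3})}$. If no such cube exists, $J>n$ requires a chain $c_0\supset\dots\supset c_n$ with all heights in $(0,n^{1/3}]$. For a given chain, insert the factor $e^{\alpha H(c_n)}\ge1$, which only shifts the means of the Gaussian variables. Given the scales up to $t_j$, the height $H(c_{j+k})$ has variance at least $bt_k-C$. For $k=\lceil Cn^{2/3}\rceil$ it thus lies in the required interval with probability at most $1/2$. Iterating, and summing over chains, gives $e^{\alpha\Lambda}2^{-\lfloor n/k\rfloor}$. This proves (\ref{depth}).

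\emph{Integrals of $r$.} Let $c$ be a split cube of level $n_c$, and let $\theta,\omega\ge0$. Each cell in $c$ has nonpositive height and is a child of a cube of positive height. Jensen's inequality therefore gives, for $q=d$ and $q=d-2$,
\begin{align}
\int_c r^{-q}&\le 2^d\sum_{n=n_c}^{J}e^{qt_n}\int_c e^{\theta X_{t_n}},\label{up}\\
\int_c r^{d-2}&\le\sum_{n=n_c}^{J}e^{-(d-2)t_n}\int_c e^{-\omega X_{t_n}}.\label{down}
\end{align}
If $c$ is not split, then $r\ge|c|$ on $c$, and so $\int_cr^{-q}\le|c|^{d-q}$.

\section{The spectral dimension}

We measure $T$ in units of $\ell^2$ and put $T=\ell^{-z}$, with $0<z<\alpha-\beta_+$ fixed. Since $(\alpha-\beta_+)[1-b(\alpha+\beta_+)/2]=2$, this range includes all $0<z\le2$. It thus covers the scaling region between the cutoff and the size of the system. Define
\begin{equation}
{\cal D}_\pm=\frac{2\alpha}{\alpha-\beta_\pm},\qquad {\cal D}_{\rm b}=\frac{2\alpha'}{\alpha}.
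\end{equation}
We shall prove that
\begin{equation}\label{main}
\min({\cal D}_-,{\cal D}_{\rm b})\le\liminf_{\ell\to0}\frac{-2\ln P(T)}{\ln T}
\le\limsup_{\ell\to0}\frac{-2\ln P(T)}{\ln T}\le\min({\cal D}_+,{\cal D}_{\rm b}).
\end{equation}
Bounds on $\Ds$ will always be meant in this sense.

The following picture explains these exponents, although the proof does not rely on it. A region of proper size $L$ contains about $L^\alpha$ cells. Its conductance lies between the harmonic and arithmetic mean estimates $L^{\beta_-}$ and $L^{\beta_+}$, which leads to ${\cal D}_\pm$. In addition there are baby universes with a neck of cutoff size. Those of volume larger than $T$ occur with density $T^{-\alpha'/\alpha}$ and hold the particle for a time $T$, which leads to ${\cal D}_{\rm b}$. The counting of such necks is familiar from two-dimensional gravity \cite{JM}, and return probabilities dominated by rare traps are known from random conductance models \cite{FM}.

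\paragraph{Constructing slow modes.}
We first bound $P(T)$ from below, by conditioning on the field at one point as is usual for multiplicative chaos \cite{K}. Fix a small $\delta>0$, put $w=\Lambda^{2/3}$, and choose $3w\le H_0\le H_1\le\Lambda$.

If $b<1/(2d)$, set $v=\sqrt{1-2bd}$ and $\rho=w$. If $b=1/(2d)$, let $v$ be a positive constant much smaller than $\delta$, and set $\rho=v\Lambda$. In both cases errors of order $\rho$ are small compared with $\delta\Lambda$.

Let $m(t)$ be a piecewise linear profile with slopes $\mp v$. It falls from $m(0)=\Lambda$ to $H_0$ at time $t_a$, rises to $H_1$ at time $t_b$, and falls to $3w$ at time $t_e$. We round these times to multiples of $\ln2$, which changes the heights by $O(1)$. Let $A_x$ be the event that $|X_t(x)-m(t)|\le w$ for all $t\le t_e$. As $w^2\gg t_e$, the Cameron--Martin formula gives
\begin{equation}\label{tube}
\begin{split}
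e^{dt_e}\Prob(A_x)&=\exp\Big(\int_0^{t_e}\Big[d-\frac{(1+\dot m)^2}{2b}\Big]dt+O(w)\Big)={\cal M}\,e^{O(\rho)},\\
{\cal M}&\equiv e^{\alpha\Lambda-(\alpha'-\alpha)(H_1-H_0)}.
\end{split}
\end{equation}
Indeed, the integral gains $\alpha$ per unit of descent and loses $\alpha'$ per unit of ascent. For $b=1/(2d)$ this holds up to $O(v)$.

Next we examine the field at another point $y$, given $A_x$. Put $t_y=\max(0,-\ln|x-y|)$ and $t^*=\min(t,t_y,t_e)$. Given the path at $x$ up to time $t_e$, the variable $\sigma_t(y)$ is Gaussian with mean $\int_0^{t^*}\kappa(e^u(x-y))\,d\sigma_u(x)$ and variance at most $b(t-t^*)+C$. Both the total variation of $\kappa$ and the integral of $1-\kappa$ over $0\le u\le t^*$ are bounded. An integration by parts then shows that on $A_x$ the mean is $\sigma_{t^*}(x)+O(w)$. Hence
\begin{equation}\label{cond}
\langle e^{\theta X_t(y)}\,|\,A_x\rangle\le\exp\big[\theta m(t^*)-\chi(\theta)(t-t^*)+O(w)\big].
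\end{equation}

Let $c_x$ be the dyadic cube of side $e^{-t_a}$ containing $x$. Associate with it a test function $u_x$ which equals 1 on the concentric cube $3c_x$, vanishes outside $5c_x$, and has $|\nabla u_x|\le C/|c_x|$. We call $x$ \emph{good} if $A_x$ occurs, if $\osc(c)\le w$ for all cubes with $|c|\ge e^{-t_e}$, and if
\begin{equation}\label{good}
V\le e^{(\alpha+\delta)\Lambda},\qquad
\mu(c_x)\le e^{\alpha H_1+\delta\Lambda},\qquad
{\cal E}(u_x)\le e^{\beta_+H_0+\delta\Lambda}.
\end{equation}
We claim that, given $A_x$, the point $x$ is good with probability at least $1/2$.

The oscillation condition and $J\le\Lambda^6$ are overwhelming, and they remain so after conditioning because $\Prob(A_x)\ge e^{-C\Lambda}$. We may thus stop the sum (\ref{up}) at $n=\Lambda^6$ and insert (\ref{cond}).

For the two volumes take $q=d$ and $\theta=\alpha$. The conditional mean of each integrand is at most $e^{dt^*+\alpha m(t^*)+O(w)}$, and $\int e^{dt^*}d^dy\le C(1+t_e)$. Moreover $m(t^*)\le\Lambda+C$ everywhere, while $m(t^*)\le H_1+C$ for $y\in c_x$ and $t\ge t_a$. For the energy take $q=d-2$ and $\theta=\beta_+$, in each of the cubes of side $|c_x|$ which make up $5c_x\setminus3c_x$. There $t^*=t_a+O(1)$.

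The three conditional means are therefore bounded by $e^{O(w)}$ times $e^{\alpha\Lambda}$, $e^{\alpha H_1}$ and $e^{\beta_+H_0}$, respectively. Markov's inequality proves the claim.

At a good point all cubes down to side $e^{-t_e}$ have positive height, so $r(x)\le e^{-t_e}$. By (\ref{tube}), the set $G$ of good points satisfies
\begin{equation}\label{G}
\langle\mu(G)\rangle\ge{\cal M}\,e^{-O(\rho)} .
\end{equation}

We also need the test functions to have large norm. If a cube of side $e^{-t_b}$ meets $G$, then at its center $X_{t_a}\ge H_0-O(w)$ and $X_{t_b}-X_{t_a}\ge H_1-H_0-O(w)$. At any fixed point,
\[
\langle e^{\alpha X_{t_a}+\alpha'(X_{t_b}-X_{t_a})}\rangle=e^{\alpha\Lambda-dt_b}.
\]
So the expected number of such cubes is at most ${\cal M}e^{-\alpha H_1+O(w)}$. Remove from $G$ those among them with $\mu<e^{\alpha H_1-\delta\Lambda}$. The expected volume removed is at most ${\cal M}e^{-\delta\Lambda+O(w)}$, and the remaining set $G'$ still obeys (\ref{G}).

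For $x\in G'$ the Rayleigh quotient ${\cal E}(u_x)/\int u_x^2\,d\mu$ is at most $e^{\beta_+H_0-\alpha H_1+2\delta\Lambda}$. By (\ref{good}) there are at least $\mu(G')e^{-\alpha H_1-\delta\Lambda}$ distinct cubes $c_x$ with $x\in G'$. At least a fraction $5^{-d}$ of them have test functions with disjoint supports. The min-max principle gives that many eigenvalues below the bound on the Rayleigh quotient. Dividing by $V$, and using (\ref{good}) and (\ref{G}), we obtain
\begin{equation}\label{lower}
P(T)\ge e^{-\alpha H_0-\alpha'(H_1-H_0)-3\delta\Lambda}
\quad\text{if}\quad T\le e^{\alpha H_1-\beta_+H_0-2\delta\Lambda}.
\end{equation}
Choose first $H_0=H_1=(z+2\delta)\Lambda/(\alpha-\beta_+)$, and then $H_0=3w$, $H_1=(z+3\delta)\Lambda/\alpha$. As $\delta\to0$ these choices give $\Ds\le{\cal D}_+$ and $\Ds\le{\cal D}_{\rm b}$. This is the right-hand inequality in (\ref{main}).

\paragraph{The total volume.}
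For the opposite inequality we must control the factor $V^{-1}$. Take $H_0=H_1$ in (\ref{G}). Since $\mu(G)\le\min(V,e^{(\alpha+\delta)\Lambda})$, it follows that for every $\delta>0$ and large $\Lambda$
\begin{equation}\label{weak}
\Prob\big(V\ge e^{(\alpha-\delta)\Lambda}\big)\ge e^{-2\delta\Lambda}.
\end{equation}
In fact this event is overwhelming. Given $A$ and a small $\eta>0$, choose a level $n_0$ with $t_{n_0}\approx\epsilon\Lambda$. If $\epsilon$ is small enough, the Gaussian tail bound and (\ref{osc}) show that $X_{t_n}\ge(1-\eta)\Lambda$ everywhere for all $n\le n_0$, except with probability $e^{-A\Lambda}$. Each cube of level $n_0$ then contains at least as many cells as are generated by the field $(1-\eta)\Lambda+X_t-X_{t_{n_0}}$. These subdivisions are copies of the original one with $\Lambda$ replaced by $(1-\eta)\Lambda$, and $2^{d(n_0-1)}$ of them are independent. Apply (\ref{weak}) to them with $\delta\ll\epsilon$. The probability that all have fewer than $e^{(\alpha-\delta)(1-\eta)\Lambda}$ cells is doubly exponentially small. As $\eta$ is arbitrary, the assertion follows.

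\paragraph{Counting slow modes.}
We use a dyadic argument in the spirit of Fefferman and Phong \cite{F}. For a split cube define the resistance
\[
{\cal R}(c)=\av_c\,(r/|c|)^{d-2}\le1 .
\]
Write $u_c=\av_cu$, and let ${\cal E}_c$ be the energy in $c$. If $c'$ is a child of $c$, the $L^1$ Poincar\'e inequality and Cauchy--Schwarz give
\begin{equation}\label{chain}
|u_{c'}-u_c|^2\le C|c|^{2-2d}\Big(\int_c|\nabla u|\Big)^2\le C\,{\cal R}(c)\,{\cal E}_c(u).
\end{equation}
In a cell, which is a unit cube, $\int_c(u-u_c)^2d\mu\le{\cal E}_c(u)$.

For $\tau\ge1$, let $B(\tau)$ be the number of split cubes with $\mu(c){\cal R}(c)>\tau$. Require $u_{c'}=u_c$ for all children of these cubes, and require $u$ to have average zero on the unit cube. These are at most $1+2^dB(\tau)$ linear conditions. Now write $u(x)$ as a telescoping sum, with at most $J+1$ terms, along the cubes containing $x$. Since the cubes of each level are disjoint, (\ref{chain}) yields
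\[
\int u^2d\mu\le C(J+1)^2\,\tau\,{\cal E}(u).
\]
Hence at most $1+2^dB(\tau)$ eigenvalues lie below $\lambda=[C(J+1)^2\tau]^{-1}$. It follows that
\begin{equation}\label{count}
\Tr e^{T\Delta}\le1+2^dB(\tau)+CVe^{-\lambda T/2}.
\end{equation}
We take $\tau=T^{1-\delta}$. Because $V^{-1}\Tr e^{T\Delta}\le C$, we may restrict the average (\ref{P}) to the overwhelming event on which $J\le\Lambda^6$ and $V\ge e^{(\alpha-\delta)\Lambda}$. There the last term of (\ref{count}), divided by $V$, is smaller than any power of $T$.

Since ${\cal R}\le1$, we always have $B(\tau)\le(J+1)V/\tau$. Together with $z<\alpha$, this proves $\Ds\ge2$. It completes the proof for $b=1/(2d)$, where ${\cal D}_{\rm b}=2$.

Now let $b<1/(2d)$, and fix $s$ with $1<s<\frac12\min({\cal D}_-,{\cal D}_{\rm b})$. Choose $\theta$ slightly above $\alpha$ and $\omega$ slightly below $\beta_-$, so that
\begin{equation}\label{choice}
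s(\theta-\omega)\le\theta,\qquad s<2d/(b\theta^2).
\end{equation}
For $c$ of level $n_c$ put $Y_n=X_{t_{n_c+n}}-X_{t_{n_c}}$ and
\[
M(c)=\sum_{n\ge0}e^{dt_n}\av_ce^{\theta Y_n},\qquad
W(c)=\sum_{n\ge0}e^{-(d-2)t_n}\av_ce^{-\omega Y_n}.
\]
This pair is independent of $X_{t_{n_c}}$, and its law does not depend on $c$. For a split cube, (\ref{up}) and (\ref{down}) give
\begin{equation}\label{muR}
\mu(c){\cal R}(c)\le2^d\,e^{(\theta-\omega)H(c)+(\theta+\omega)\osc(c)}\,M(c)W(c).
\end{equation}

We need two standard theorems. The first is the moment bound for multiplicative chaos \cite{K}: if $1\le s<2d/(b\theta^2)$, the $s$-th moment of $\int_{[0,1]^d}e^{\pm\theta\sigma_t-b\theta^2t/2}$ is bounded uniformly in $t$. The terms of $M$ and $W$ have geometrically decreasing means, because $\chi(\theta)>d$ and $\chi(-\omega)>2-d$. As also $\omega<\theta$, Minkowski's inequality shows that $\langle M^s\rangle$ and $\langle W^s\rangle$ are finite.

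The second is Pitt's theorem \cite{Pitt}: an increasing and a decreasing function of Gaussian variables with nonnegative covariances are nonpositively correlated. Since $\kappa\ge0$, it gives $\langle M^sW^s\rangle\le\langle M^s\rangle\langle W^s\rangle<\infty$.

Split cubes have $H(c)>0$, so (\ref{choice}) and (\ref{muR}) imply
\begin{equation}
\langle B(\tau)\rangle\le C\tau^{-s}\sum_c\big\langle e^{\theta H(c)+C\osc(c)}\big\rangle
\le C\tau^{-s}e^{\theta\Lambda}\sum_c|c|^{\chi(p\theta)/p}\le C\tau^{-s}e^{\theta\Lambda}.
\end{equation}
The sums run over all dyadic cubes. In the second step we used H\"older's inequality with an exponent $p>1$, together with (\ref{mom}) and (\ref{osc}). The last sum converges when $p$ is so close to 1 that $\chi(p\theta)/p>d$. Inserting this into (\ref{count}) gives
\[
P(T)\le Ce^{-(\alpha-\delta)\Lambda}\big(1+e^{\theta\Lambda}T^{-s(1-\delta)}\big).
\]
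We have $zs<\alpha$. Letting $\theta\to\alpha$ and $\delta\to0$ therefore gives $\Ds\ge2s$. This completes the proof of (\ref{main}).

\paragraph{Consequences.}
First, the dimension is strictly reduced at every coupling. Indeed
\[
\frac{\beta_+}{d-2}=\frac1{1-b\beta_+/2}<\frac1{1-b\alpha/2}=\frac\alpha d ,
\]
which is equivalent to ${\cal D}_+<d$. The classical value is recovered as $b\to0$.

Second, ${\cal D}_->2$ always, and ${\cal D}_{\rm b}>2$ unless $b=1/(2d)$. Thus, in every $d\ge3$,
\begin{equation}
2\le\Ds<d,\qquad\qquad \Ds=2\iff b=1/(2d).
\end{equation}

Third, whenever ${\cal D}_{\rm b}\le{\cal D}_-$ the limit in (\ref{main}) exists, is independent of $z$, and equals
\begin{equation}
\Ds=2\,\frac{1+\sqrt{1-2bd}}{1-\sqrt{1-2bd}}\,.
\end{equation}
This happens on an interval of couplings ending at $b=1/(2d)$. For $d=4$ the condition reads $16v\le\beta_-(1+v)^2$ with $v=\sqrt{1-8/Q^2}$. It holds up to $Q^2\approx8.18$, where $\Ds\approx2.70$, and gives (\ref{exact}). Some four-dimensional values are
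\begin{center}
\begin{tabular}{c|cccc}
$Q^2$&$8$&$8.1$&$9$&$25$\\ \hline
$\Ds$&$2$&$5/2$&$[2.86,\,3.24]$&$[3.56,\,3.82]$
\end{tabular}
\end{center}

\section{Including the gravitons}

We now let all components of the metric fluctuate. In contrast to Section 3, the calculation is perturbative: it gives the first order in the metric two-point function.

To second order in the curvature, the heat trace on an asymptotically flat space is \cite{BV}
\begin{equation}
\Tr e^{T\Delta}=\frac1{(4\pi T)^{d/2}}\int\!\sqrt g\,\Big\{1+\frac T6R+T^2\big[R_{\mu\nu}f_{\rm Ric}R^{\mu\nu}+Rf_RR\big]\Big\}.
\end{equation}
The form factors are functions of $x=-T\Delta$. With $f(x)=\int_0^1e^{-\xi(1-\xi)x}d\xi$ they read
\[
f_{\rm Ric}=\frac1{6x}+\frac{f-1}{x^2},\qquad
f_R=\frac f{32}+\frac f{8x}-\frac7{48x}-\frac{f-1}{8x^2}.
\]
Write $g_{\mu\nu}=(1+2\sigma)\delta_{\mu\nu}+h_{\mu\nu}+\partial_{(\mu}\xi_{\nu)}$, with $h_{\mu\nu}$ transverse and traceless. For a mode of momentum $p$, to quadratic order and up to total derivatives,
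\begin{gather*}
\sqrt gR=p^2\big[(d-1)(d-2)\sigma^2-\tfrac14h_{\mu\nu}^2\big],\\
R_{\mu\nu}^2=p^4\big[\tfrac14h_{\mu\nu}^2+d(d-1)\sigma^2\big],\qquad R^2=4(d-1)^2p^4\sigma^2 .
\end{gather*}
Let $a(p)$ and $b(p)$ be the contributions to $\langle h_{\mu\nu}h_{\mu\nu}\rangle$ and $\langle\sigma^2\rangle$ per unit of $\ln p$, in a translation invariant state. Then
\begin{equation}\label{P1}
P(T)=(4\pi T)^{-d/2}\Big\{1+\int\frac{dp}p\big[a(p)F_2(Tp^2)+b(p)F_0(Tp^2)\big]\Big\},
\end{equation}
where
\begin{equation}
F_2=\frac{f-1}4,\qquad
F_0=\frac{d^2-1}2\,(f-1)+(d-1)^2\Big[\frac{x^2f}8+\frac{xf}2-\frac x4\Big].
\end{equation}
The gauge mode $\xi_\mu$ has dropped out. There is no tadpole contribution, since a constant shift of the metric is a linear change of coordinates.

Both $F_2$ and $F_0$ vanish at $x=0$. From $f=2/x+4/x^2+O(x^{-3})$ we find $F_2(\infty)=-1/4$ and $F_0(\infty)=(d-1)(d-2)$. At a fixed point the propagator scales as $p^{-d}$, so $a$ and $b$ are constant. In $\Ds=-2\,d\ln P/d\ln T$ the integrand is then a total derivative, and the integral converges without a cutoff. The result is
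\begin{equation}\label{first}
\Ds=d+\frac a4-(d-1)(d-2)\,b+\text{higher orders}.
\end{equation}
As a check, $a=0$ and $d=4$ give $4-6b$. This lies between the bounds of Section 3, which for small $b$ are $4-12b$ and $4-4b$.

The expansion is controlled when gravity is coupled to a large number $N$ of massless, minimally coupled scalars \cite{largeN}. We take $d=3$. At leading order the gravitational action is
\[
\Gamma=\frac N2\Tr\ln(-\Delta)=-\frac N2\int_0^\infty\frac{dT}T\,\Tr e^{T\Delta}.
\]
The fixed point is reached by subtracting the divergent cosmological and Einstein terms, and there is no logarithmic divergence. With an infrared cutoff $k$ inserted, the action therefore depends only on $k^2g_{\mu\nu}$. This is the hypothesis from which \cite{LR} infers $\Ds=d/2$.

The quadratic part of $\Gamma$ involves the subtracted integrals of $x^{-5/2}F_2$ and $x^{-5/2}F_0$. They follow by continuation from
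\[
\int_0^\infty x^{\nu-1}f(x)\,dx=\frac{\Gamma(\nu)\Gamma(1-\nu)^2}{\Gamma(2-2\nu)} .
\]
At $\nu=-\frac32,-\frac12,\frac12$ this equals $\pi^{3/2}$ times $\frac1{32},-\frac14,1$. The two integrals are thus $\pi^{3/2}/128$ and $\pi^{3/2}/8$, and
\begin{equation}
\Gamma^{\rm quad}=-N\int\frac{d^3p}{(2\pi)^3}\,p^3\Big[\frac{|h_{\mu\nu}|^2}{2048}+\frac{|\sigma|^2}{128}\Big].
\end{equation}
For $N<0$, that is for anticommuting scalars, this defines a positive Gaussian measure. For $N>0$ the integration contours must be rotated. Counting the two polarizations of $h_{\mu\nu}$, we get $a=-1024/(\pi^2N)$ and $b=-32/(\pi^2N)$. All vertices are proportional to $N$, so further loops are suppressed by $1/N$. Equation (\ref{first}) then gives
\begin{equation}\label{largeN}
\Ds=3-\frac{192}{\pi^2N}+O(N^{-2}).
\end{equation}
The mean metric prescription predicts $3/2$ for every $N$.

In four dimensions one may insert the Einstein propagator with Newton's constant replaced by $g_*/p^2$, the fixed point form used in \cite{LR}. This gives $a=20g_*/\pi$ and $b=-g_*/(6\pi)$, hence $\Ds=4+6g_*/\pi$ to first order. Since $g_*$ is not parametrically small, this is not a prediction for QEG. It does indicate that the gravitons cannot be ignored in a comparison with the Monte Carlo value $1.80\pm0.25$ of \cite{AJL}.

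\section{Summary}

We have evaluated the average return probability at a gravitational fixed point without passing to a mean metric. In the conformal sector, regularized by cells of equal proper size, the dimension is reduced at every coupling $Q^2\ge8$, and it obeys the bounds (\ref{main}). Near $Q^2=8$ baby universes dominate, and $\Ds$ is given exactly by (\ref{exact}). At the critical coupling it equals 2 for every classical dimension $d\ge3$. This agrees with $d/2$ only for $d=4$.

When the gravitons are included, the first correction to the classical dimension is given by the gauge independent formula (\ref{first}). The large $N$ result (\ref{largeN}) shows, within the $1/N$ expansion, that $\Ds=d/2$ does not follow from asymptotic safety alone. The exact value in the conformal sector at larger $Q^2$ remains open, as does the nonperturbative value in full QEG.

\end{document}
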